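\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
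\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title[Good characters of slow growth]{Free algebras of invariants and the good characters that grow more slowly than $\Rep(S_t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meir determined the characters of the universal ring of invariants that come from an algebraic structure in some abelian tensor category, and called them good. In this paper we identify the category, for every good character whose ranks grow more slowly than those of $\Rep(S_t)$ by an exponential factor. It can be taken to be a product of $\sVec$ with finitely many categories $\Rep(\GL_t)$ and $\Rep(\Or_t)$. The growth bound is sharp. For semisimple categories this extends Deligne's theorem on fiber functors from exponential growth up to the growth of the Bell numbers. We deduce that, for an object $W$ of a semisimple symmetric tensor category in characteristic zero, $\dim\End(W^{\ot n})$ is at most exponential, or is $n!\,c^ne^{o(n)}$ for a positive integer $c$, or is at least $(n!)^{2-o(1)}$. The main tool needs no growth assumption: every good character comes from a semisimple category in which the invariants of every symmetric algebra form a free supercommutative algebra.
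\end{abstract}

\maketitle

\section{Introduction}
In \cite{Meir} Meir attached a symmetric monoidal category to each character of a universal ring of invariants. Deligne's categories $\Rep(\GL_t)$, $\Rep(\Or_t)$ and $\Rep(S_t)$ from \cite{De07} all arise in this way. The main theorem of \cite{Meir} decides when a character comes from a structure in some abelian category. In this paper we sharpen that theorem by saying which categories are needed.

We first fix the setting. Let $K$ be an algebraically closed field of characteristic zero. An \emph{algebraic structure} of type $((p_i,q_i))$ in a rigid symmetric monoidal category is an object $A$ with finitely many morphisms $A^{\ot q_i}\to A^{\ot p_i}$. Let $Con^{p,q}$ be the span of the diagrams with $q$ inputs and $p$ outputs that can be drawn from these morphisms. The closed diagrams span the ring $\mathfrak U=Con^{0,0}$. If $\End(\one)=K$, evaluating closed diagrams on a structure gives a character $\chi:\mathfrak U\to K$, which the structure is said to \emph{afford}. Conversely, a character defines pairings $(f,g)\mapsto\chi(\Tr(fg))$ between $Con^{p,q}$ and $Con^{q,p}$. Dividing the category of diagrams by the radicals, whose elements are called $\chi$-negligible, and taking the additive Karoubian envelope gives a category $\cC_\chi$. It is generated by a structure $W$ that affords $\chi$.

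A category is \emph{$K$-good} if it is $K$-linear, abelian, rigid and symmetric monoidal, has finite dimensional hom-spaces, and satisfies $\End(\one)=K$. By \cite[Theorem 1.1]{Meir} (compare \cite{AK}) the following are equivalent, and $\chi$ is called \emph{good} when they hold:
\begin{enumerate}
\item[(M1)] $\cC_\chi$ is semisimple and $K$-good.
\item[(M2)] Some structure in some $K$-good category affords $\chi$.
\item[(M3)] All the pairings have finite rank, and $\chi(\Tr(T))=0$ for every endomorphism $T$ that has a $\chi$-negligible power.
\end{enumerate}

We measure a character by the rank of its pairing on $Con^{n,n}$, that is, by
$$r_n=\dim\End_{\cC_\chi}(W^{\ot n}).$$
When $r_n$ grows at most exponentially, more is known. The trace condition in (M3) then holds automatically by a theorem of Etingof and Penneys \cite{EP}; see also \cite{Sch} and \cite{OS}. Deligne's theorem \cite{De02} then shows that the category in (M2) can be taken to be the category $\sVec$ of finite dimensional super vector spaces. Whistler \cite{Wh} recently followed this route to prove the Regts--Sevenster conjecture on graph parameters. These classification results stop short of Deligne's interpolations. For $t\notin\Z$ the categories $\Rep(\GL_t)$, $\Rep(\Or_t)$ and $\Rep(S_t)$ have $r_n=n!$, $r_n=(2n-1)!!$ and $r_n=B_{2n}$ respectively, where $B_n$ is the number of partitions of a set of size $n$. We know of no earlier classification by growth in this range.

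We call a category \emph{classical} if it has the form
$$\sVec\boxtimes\Rep(\GL_{t_1})\boxtimes\cdots\boxtimes\Rep(\GL_{t_k})\boxtimes\Rep(\Or_{s_1})\boxtimes\cdots\boxtimes\Rep(\Or_{s_l}),\qquad t_i,s_j\in K\setminus\Z,$$
with $k,l\geq0$. Let $X_i$ and $Y_j$ be the standard generators of $\Rep(\GL_{t_i})$ and $\Rep(\Or_{s_j})$. We call an object \emph{linear} if it is isomorphic to
\begin{equation}\label{eq:linear}
M_0\oplus\bigoplus_{i=1}^k(M_i\ot X_i\oplus M_i'\ot X_i^*)\oplus\bigoplus_{j=1}^lN_j\ot Y_j,\qquad M_i,M_i',N_j\in\sVec.
\end{equation}
Symplectic factors are included, since tensoring $Y_j$ with an odd line makes its form skew-symmetric. Our main result is:

\begin{theorem}\label{thm:main1}
For a character $\chi:\mathfrak U\to K$ the following are equivalent.
\begin{enumerate}
\item $\chi$ is good, and $\limsup_n(r_n/B_{2n})^{1/n}<1$.
\item $\chi$ is good, and $r_n\leq C^nn!$ for some constant $C$ and all $n$.
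\item $\chi$ is afforded by a structure on a linear object of a classical category.
\item $\cC_\chi$ is semisimple and $K$-good, and it has a faithful symmetric monoidal functor to a classical category that sends $W$ to a linear object.
\end{enumerate}
\end{theorem}

The bound in (1) is optimal. For $\Rep(S_t)$ the upper limit equals $1$ and (2) fails. Below this bound we can also list all the possible rates of growth.

\begin{theorem}\label{thm:main2}
Every good character satisfies exactly one of the following.
\begin{enumerate}
\item The sequence $r_n$ grows at most exponentially, and $\chi$ is afforded in $\sVec$.
\item The sequence $(r_n/n!)^{1/n}$ converges to a positive integer $c$. The classical category in Theorem \ref{thm:main1} can then be chosen with $1\leq k+l\leq c$.
\item For every $\epsilon>0$ we have $r_n\geq(n!)^{2-\epsilon}$ for all large $n$, and $\limsup_n(r_n/B_{2n})^{1/n}\geq1$.
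\end{enumerate}
\end{theorem}

The table below shows the three cases. Its first row is Deligne's theorem. Details on the examples are in Section \ref{sec:examples}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Growth of $r_n$ & Where $\chi$ is afforded & Examples\\ \hline
at most exponential & $\sVec$ & $\Rep(G)$, $G$ reductive\\ \hline
$n!\,c^ne^{o(n)}$, $c=1,2,3,\ldots$ & a linear object of a classical category & $\Rep(\GL_t)$, $\Rep(\Or_t)$\\ \hline
at least $(n!)^{2-o(1)}$ & on no linear object & $\Rep(S_t)$\\ \hline
\end{tabular}
\end{center}
The third case contains categories of much faster growth \cite{Sn23}, and we do not classify it. Our proofs apply to any object of any semisimple $K$-good category, whether or not it comes from finitely many structure tensors.

Both theorems rest on a strengthening of (M2) that holds for all good characters. An object is \emph{Schur-finite} if some Schur functor kills it. We call a semisimple $K$-good category \emph{pure} if it contains $\sVec$ as a full tensor subcategory and has no other Schur-finite objects. We write $\Gamma(X)$ for the largest subobject of $X$ that is a super vector space, and regard it as the space of even and odd invariants of $X$.

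\begin{theorem}\label{thm:main3}\leavevmode
\begin{enumerate}
\item A character is good if and only if it is afforded in a pure category.
\item Let $U$ and $X$ be objects of a pure category. Then $\Gamma(\Sym U)$ is a free supercommutative algebra, and $\Gamma(\Sym U\ot X)$ is a free module over it.
\end{enumerate}
\end{theorem}

In Section \ref{sec:pure} we make a semisimple category pure by trivializing its Schur-finite objects. This is a super version of the de-equivariantization of Brugui\`eres \cite{Br} and M\"uger \cite{Mu}. In Section \ref{sec:free} we prove Theorem \ref{thm:main3}. As in \cite{De02}, we extend scalars to a large commutative algebra inside the category. There the derivation criterion of Erman, Sam and Snowden \cite{ESS} gives freeness. That both even and odd points must be adjoined is a principle of Snowden \cite{Sn20}. The main step is to descend freeness to the original category. We do this with an ideal of partial derivatives, suggested by the link between strength and singular loci in the work of Ananyan and Hochster \cite{AH}.

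In Section \ref{sec:cumulants} we count the free generators. Dimensions of spaces of invariants behave like moments of a random variable, a viewpoint applied to interpolation categories by Forey, Fres\'an and Kowalski \cite{FFK}. By Theorem \ref{thm:main3} the numbers of generators are the corresponding cumulants. Marcinkiewicz \cite{Ma} proved that a distribution with finitely many non-zero cumulants is Gaussian, and a variant of his argument confines the generators to degrees one and two. In Section \ref{sec:classical} we deduce Theorems \ref{thm:main1} and \ref{thm:main2}.

\section{Preliminaries and notations}
\subsection{Semisimple categories}\label{subsec:ss}
All categories are essentially small, and all functors between them are $K$-linear. We write $W^{a,b}=W^{\ot a}\ot(W^*)^{\ot b}$. The odd line in $\sVec$ is denoted by $\Pi$, and $|M|$ is the sum of the even and odd dimensions of $M\in\sVec$.

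Let $\D$ be a semisimple $K$-good category. Its trace pairings are non-degenerate, so simple objects have non-zero dimension. Nilpotent endomorphisms have trace zero \cite[Corollaire 3.6]{De07}. The category $\Ind\D$ consists of arbitrary direct sums of simple objects. It is again semisimple, and our algebras, such as $\Sym U$, live in it.

Suppose that $\D$ contains $\sVec$. For $X\in\Ind\D$ let $\Gamma(X)$ be the sum of the subobjects isomorphic to $\one$ or $\Pi$. The functor $\Gamma$ is exact, commutes with direct sums, and takes commutative algebras to supercommutative algebras. It satisfies $\Gamma(M\ot X)=M\ot\Gamma(X)$ for $M\in\sVec$. If $S$ is simple, then $\Pi\ot S$ has dimension $-\dim S$, so it is isomorphic to neither $S$ nor $S^*$. Choose representatives $S$ of the simple objects up to tensoring with $\Pi$. Every object of $\D$ then has the form $\bigoplus_SM_S\ot S$ with $M_S\in\sVec$. For two representatives, $\Gamma(S\ot S'^*)$ is $K$ if $S=S'$ and is zero otherwise.

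\subsection{Results of Deligne}\label{subsec:deligne}
Schur-finite objects are closed under direct sums, summands, tensor products and duals \cite[\S1]{De02}. They therefore form a semisimple $K$-good subcategory $\D^f\subseteq\D$. By Deligne's theorem there is an exact faithful symmetric monoidal functor
$$\omega:\D^f\to\sVec.$$
See \cite[Th\'eor\`eme 0.6]{De02}, and \cite[\S6]{Co} for the passage to categories that are not finitely generated.

For $X\in\D$ let $X^f$ be the sum of the Schur-finite simple subobjects of $X$. We have $X^f\ot Y^f\subseteq(X\ot Y)^f$ and $(X^*)^f=(X^f)^*$. For $Z\in\D^f$ we also have $(Z\ot X)^f=Z\ot X^f$, because $\Hom(Z',Z\ot X)=\Hom(Z^*\ot Z',X)$.

For $t\in K$ we use $\Rep(\GL_t)$ and $\Rep(\Or_t)$ in the sense of \cite[\S\S9--10]{De07}, without dividing by negligible morphisms. The first is the additive Karoubian symmetric monoidal category freely generated by a dualizable object of dimension $t$. The second is freely generated by such an object with a non-degenerate symmetric form. Morphisms between tensor products of the generator and its dual have bases of matchings. Both categories are semisimple for $t\notin\Z$ \cite[Th\'eor\`emes 9.7 and 10.5]{De07}; the orthogonal case rests on \cite{We}. By $\boxtimes$ we mean the additive Karoubian envelope of the tensor product of $K$-linear categories.

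\subsection{Supercommutative algebras}
Let $R=\bigoplus_{n\geq0}R_n$ be a graded supercommutative algebra in which $R_0=L$ is a field of characteristic zero. Degree and parity are independent, and \emph{homogeneous} refers to both. A \emph{minimal generating set} is a set of homogeneous elements that lifts a basis of $R_+/R_+^2$. We call $R$ \emph{free} if every such set generates it freely as a supercommutative $L$-algebra. Derivations obey the sign rule. Partial derivatives are taken from the left, so that $\partial(F(y))=\sum_i\partial(y_i)\,\partial F/\partial y_i$.

The next lemma is the super version of the criterion in \cite[\S2]{ESS}.

\begin{lemma}\label{lem:ESS}
Suppose that no non-zero homogeneous element of $R_+$ is killed by all homogeneous $L$-linear derivations of degree $-1$. Then $R$ is free.
\end{lemma}
\begin{proof}
Fix a minimal generating set. Assume by induction that its elements of degree less than $m$ freely generate a subalgebra $P'\subseteq R$. Let $P=P'[y]$ be obtained by freely adjoining the generators $y_i$ of degree $m$. A derivation $\partial$ of degree $-1$ maps $R_j$ into $P'$ for $j\leq m$, so it lifts to $P$.

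Suppose that $P\to R$ is not injective. Take a non-zero homogeneous element $p=\sum_\mu c_\mu y^\mu$ of least degree in its kernel, with $c_\mu\in P'$. By minimality, $\partial p=0$ in $P$ for every $\partial$. Let $e\geq1$ be the greatest length of a monomial $y^\mu$ in $p$, and let $p_e$ be the sum of the terms of that length. For $\mu$ of length $e$, the coefficient of $y^\mu$ in $\partial p$ is $\partial c_\mu$. Hence these $c_\mu$ lie in $L$, and $p$ has degree $em$.

Choose a monomial $y^\nu$ of length $e-1$ whose coefficients $\lambda_i$ in the derivatives $\partial p_e/\partial y_i$ are not all zero. The coefficient of $y^\nu$ in $\partial p$ is $\partial(c_\nu+\sum_i\lambda_iy_i)$. This vanishes for all $\partial$, so $c_\nu+\sum_i\lambda_iy_i=0$ in $R_m$. But $c_\nu\in P'_m\subseteq R_+^2$, which contradicts the minimality of the generating set.
\end{proof}

We will also use a form of the Auslander--Buchsbaum inequality.

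\begin{lemma}\label{lem:AB}
Let $P$ be free on $d$ homogeneous generators of positive degree, and let $N$ be a non-negatively graded $P$-module with a free resolution of finite length. Then $\Tor_i^P(N,-)=0$ for $i>d$.
\end{lemma}
\begin{proof}
Since $N$ is non-negatively graded, it has a minimal free resolution $F_\bullet$, possibly with terms of infinite rank. Its length $p$ is finite, because $\Tor_i^P(N,L)=F_i\ot_PL$. Let $\Lambda$ be the quotient of $P$ by the even generators. This is an exterior algebra, and it has a Koszul resolution over $P$ of length at most $d$. Its top exterior power is killed by $P_+$. By minimality, $F_p\ot_P\Lambda\to F_{p-1}\ot_P\Lambda$ therefore has a non-zero kernel. Thus $\Tor_p^P(N,\Lambda)\neq0$, and $p\leq d$.
\end{proof}

\section{Construction of the pure category}\label{sec:pure}
Let $\D$ be a semisimple $K$-good category, and put $\D'=\D\boxtimes\sVec$. Extend $\omega$ to $(\D')^f=\D^f\boxtimes\sVec$ by the identity on $\sVec$. The functor $\Phi(X)=\omega(X^f)$ from $\D'$ to $\sVec$ is lax symmetric monoidal. Applying it to the internal hom-objects of $\D'$ gives a symmetric monoidal category with the same objects as $\D'$, in which the morphisms from $X$ to $Y$ are the even elements of $\Phi(Y\ot X^*)$.

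\begin{definition}
We denote the Karoubian envelope of this category by $\D^\circ$, and the natural symmetric monoidal functor by $\Res:\D'\to\D^\circ$.
\end{definition}

The category $\D^\circ$ is rigid, has finite dimensional hom-spaces, and contains $\sVec$ as a full tensor subcategory. The functor $\Res$ is faithful. On $(\D')^f$ the new morphisms $X\to Y$ are the morphisms $\omega(X)\to\omega(Y)$, so $\Res X\cong\omega(X)$ for Schur-finite $X$. The trace pairings of $\D^\circ$ are non-degenerate, because $(Y\ot X^*)^f$ and $(X\ot Y^*)^f$ are dual to each other.

\begin{lemma}
The category $\D^\circ$ is semisimple and $K$-good.
\end{lemma}
\begin{proof}
Let $X\in\D'$ be simple, and consider the algebra $E=(X\ot X^*)^f$, with multiplication $\mu$. We have $\Hom(\one,E)=K$. The trace $\tau:E\to\one$ makes $E$ a symmetric Frobenius algebra. Let $\Delta:E\to E\ot E$ be its comultiplication, which is a map of $E$-bimodules. Regard $C=\Delta(1)$ as an element of the algebra $\Hom(\one,E\ot E^{op})$. The bimodule property gives
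$$C^2=\Delta(\mu(C))=\mu(C)\,C,\qquad\text{where }\mu(C)\in\Hom(\one,E)=K.$$
The algebra $E\ot E^{op}$ acts on $X\ot X^*$. The trace of $C$ on this object is $(\tau\ot\tau)(C)=\tau(1)=\dim X\neq0$. So $C$ is not nilpotent, and $\mu(C)\neq0$. Hence $\Delta/\mu(C)$ is a bimodule section of $\mu$.

It follows that $\omega(E)$, with its parity forgotten, is a separable and hence semisimple $K$-algebra. Its even part $\End(\Res X)$ is semisimple too. Indeed, an element of the radical of the even part is orthogonal to all even and all odd elements under the regular trace form of $\omega(E)$, and this form is non-degenerate.

Thus $\Res X$ is a direct sum of objects with endomorphism ring $K$. By the Krull--Schmidt theorem, so is every object of $\D^\circ$. We conclude as in \cite[\S4]{Meir}. If $f$ is a non-zero morphism between two objects with endomorphism ring $K$, choose $g$ with $\Tr(fg)\neq0$. Then $fg$ and $gf$ are non-zero scalars, so $f$ is an isomorphism.
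\end{proof}

By construction we have an identification
\begin{equation}\label{eq:gamma}
\Gamma(\Res X)=\omega(X^f),
\end{equation}
which is compatible with tensor products of invariants.

\begin{proposition}\label{prop:pure}
The category $\D^\circ$ is pure.
\end{proposition}
\begin{proof}
Every simple object of $\D^\circ$ is a summand of $\Res X$ for some simple $X\in\D'$. It suffices to show that $X$ is Schur-finite as soon as one simple summand of $\Res X$ is.

Write $\Res X=\bigoplus_pM_p\ot S_p$ as in Subsection \ref{subsec:ss}, with $M_p\neq0$, and let $e_p$ be the projections. Suppose that $S_1$ is Schur-finite. Then some non-zero central idempotent $\eta$ in the group algebra of a symmetric group on $n$ letters satisfies $\eta\,e_1^{\ot n}=0$.

Let $Z\in(\D')^f$ be the center of $E=(X\ot X^*)^f$. By \eqref{eq:gamma} we have $\omega(E)=\prod_pM_p\ot M_p^*$, so $\omega(Z)=\bigoplus_pKe_p$. The trace $\theta:Z\to\one$ of the regular representation satisfies $\omega(\theta)(e_p)=1$, and so it defines a non-degenerate form on $Z$. The adjoint of the $n$-fold multiplication for this form is a morphism $Z\to Z^{\ot n}$ in $\D'$, which after applying $\omega$ sends $e_p$ to $e_p^{\ot n}$. Composing it with $Z^{\ot n}\subseteq E^{\ot n}$ and with $\eta$, we obtain
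$$\psi:Z\to(X^{\ot n}\ot(X^{\ot n})^*)^f,\qquad\omega(\psi)(e_p)=\eta\,e_p^{\ot n}.$$
Since $e_1\in\omega(\ker\psi)$, the restriction of $\theta$ to $\ker\psi$ is non-zero. By semisimplicity $\ker\psi$ contains a copy of $\one$. As $\Hom(\one,E)=K$, this copy is the unit of $E$. Therefore $\sum_p\eta\,e_p^{\ot n}=0$. The terms are orthogonal idempotents, so they all vanish. Hence $\Res X$ is Schur-finite, and so is $X$, because $\Res$ is faithful.
\end{proof}

If $\chi$ is good, then the structure $\Res W$ in $\cC_\chi^\circ$ affords $\chi$. Together with (M2) this proves Theorem \ref{thm:main3}(1).

\section{Algebras of invariants and a proof of Theorem \ref{thm:main3}}\label{sec:free}
Throughout this section $\E$ is a pure category. We first prove freeness after extending scalars to a suitable commutative algebra in $\Ind\E$, and then descend.

\subsection{An algebra with enough points}
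A non-zero commutative algebra $\cO\in\Ind\E$ is \emph{simple} if its only ideals are $0$ and $\cO$. By Zorn's lemma every non-zero commutative algebra has a simple quotient. Homomorphisms between simple algebras are injective, and the union of a chain of simple algebras is simple. If $\cO$ is simple, then $a\cO=\cO$ for every non-zero homogeneous $a\in\Gamma(\cO)$. Applying $\Gamma$ shows that $a$ is invertible. So $\Gamma(\cO)$ is a field, and it has no odd part.

A \emph{point} of $X\in\E$ over $\cO$ is a homogeneous element $v\in\Gamma(X\ot\cO)$. Given $x:X\ot Y\to\cO$ and a point $v$ of parity $\epsilon$, substitution gives a morphism $x(v,-):\Pi^{\ot\epsilon}\ot Y\to\cO$. The following lemma is close to the nilpotence theorem of \cite[\S3]{Sn20}.

\begin{lemma}\label{lem:points}
There is a simple algebra $\cO$ with the following property. For all $X,Y\in\E$ and every non-zero $x:X\ot Y\to\cO$, some point $v$ of $X$ over $\cO$ satisfies $x(v,-)\neq0$.
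\end{lemma}
\begin{proof}
Let $\cO$ be any simple algebra, and let $x:X\ot Y\to\cO$ be non-zero. We first find such a point over a simple extension of $\cO$.

Let $x^{(N)}:X^{\ot N}\ot Y^{\ot N}\to\cO$ be the product of $N$ copies of $x$. It is non-zero, since the image of $x$ generates the unit ideal. Put
$$\mathfrak a_N=\{a\in K[S_N]:x^{(N)}\circ(a\ot1)=0\}.$$
Commutativity of $\cO$ gives $x^{(N)}\circ(\sigma\ot1)=x^{(N)}\circ(1\ot\sigma^{-1})$ for $\sigma\in S_N$. So $\mathfrak a_N$ is a proper two-sided ideal, and clearly $\mathfrak a_N\subseteq\mathfrak a_{N+1}$. Let $\pi_0$ and $\pi_1$ be the symmetrizer and the antisymmetrizer of $S_N$. A partition of $N^2$ has a row or a column of length at least $N$. By the branching rule, $\pi_0$ and $\pi_1$ therefore generate the unit ideal of $K[S_{N^2}]$. Hence they never both lie in $\mathfrak a_N$.

For $\epsilon=0,1$ consider
$$\cO_\epsilon=\cO\ot\Sym(\Pi^{\ot\epsilon}\ot X^*)\ot\Sym(\Pi^{\ot\epsilon}\ot Y^*).$$
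Over this algebra $X$ and $Y$ have tautological points $v$ and $y$ of parity $\epsilon$. The element $h_\epsilon=x(v,y)\in\Gamma(\cO_\epsilon)$ is even. Its $N$-th power vanishes exactly when $x^{(N)}\circ(\pi_\epsilon\ot\pi_\epsilon)=0$, that is, when $\pi_\epsilon\in\mathfrak a_N$. So for some $\epsilon$ the element $h_\epsilon$ is not nilpotent. Over a simple quotient of $\cO_\epsilon[h_\epsilon^{-1}]$ we then have $x(v,-)\neq0$, and this persists in further simple extensions.

By transfinite induction, every simple algebra has a simple extension that provides points for all the morphisms $x$ into it. Start from $\one$, repeat this step countably many times, and take the union. A morphism from an object of $\E$ to the union factors through one of the stages, so the union has the required property.
\end{proof}

Fix such an algebra $\cO$. Write $L=\Gamma(\cO)$ and $R(U)=\Gamma(\Sym U\ot\cO)$, graded by the degree in $U$.

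\begin{lemma}\label{lem:bigfree}
For every $U\in\E$ the $L$-algebra $R(U)$ is free. For every $X\in\Ind\E$ the graded $R(U)$-module $\Gamma(\Sym U\ot\cO\ot X)$ is free.
\end{lemma}
\begin{proof}
Contraction with a point of $U^*$ is an $L$-linear derivation of $R(U)$ of degree $-1$. For $n>0$ the differential $\Sym^nU\to U\ot\Sym^{n-1}U$ is injective. So a non-zero element $a\in R(U)_n$ of parity $\epsilon$ gives a non-zero morphism $U^*\ot Y\to\cO$, where $Y=\Pi^{\ot\epsilon}\ot(\Sym^{n-1}U)^*$. By Lemma \ref{lem:points} some contraction of $a$ is non-zero. Lemma \ref{lem:ESS} now gives the first statement.

For the second we may assume that $X\in\E$. Choose a minimal generating set of $R(U\oplus X)$ that is homogeneous in $U$ and in $X$ separately. The generators of degree zero in $X$ generate $R(U)$. Those of degree one in $X$ form an $R(U)$-basis of the part of degree one in $X$, which is $\Gamma(\Sym U\ot\cO\ot X)$.
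\end{proof}

\subsection{Descent}
Fix $U\in\E$, and write $S=\Sym U$, $A=\Gamma(S)$ and $R=R(U)$.

We may extend scalars from $K$ to $L$. The category $\E_L$ has the same objects as $\E$, with hom-spaces tensored with $L$. It is semisimple, with the same simple objects and the same Schur-finite objects. The category $\Ind\E_L$ is the category of $L$-modules in $\Ind\E$, so $\cO$ is an algebra in it. Passing to $\E_L$ leaves Lemma \ref{lem:bigfree} unchanged and replaces $A$ by $A\ot_KL$, whose freeness implies that of $A$. For the rest of this section we work in $\E_L$. In particular all tensor products are over $L$, and $A_0=R_0=L$.

Let $f\in A_m$ be non-zero and homogeneous, and suppose that $f\in R_+^2$. We can write
$$f=F(g_1,\ldots,g_d),$$
where the $g_i$ are distinct members of a minimal generating set of $R$, of degrees less than $m$. Put $F_i=\partial F/\partial g_i\in R$. These elements are homogeneous, of degrees between $1$ and $m-1$. The key point is that the ideal they generate satisfies the descent condition. Let
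$$\alpha,\beta:R\to\Gamma(S\ot\cO\ot\cO)$$
be induced by the two inclusions of $\cO$ in $\cO\ot\cO$.

\begin{proposition}\label{prop:descent}
The elements $\alpha(F_1),\ldots,\alpha(F_d)$ generate the same ideal as $\beta(F_1),\ldots,\beta(F_d)$.
\end{proposition}
\begin{proof}
We begin by adding variables. Put $s=d+1$. Let $M$ be a super vector space with a basis $e_{kj}$, for $1\leq k\leq s$ and $1\leq j\leq d$, where $e_{kj}$ has the parity of $g_j$. Put
$$\wt U=U\oplus(M\ot U),\qquad\wt R=R(\wt U),\qquad\cR=\Gamma(\Sym\wt U\ot\cO\ot\cO).$$
We again have maps $\alpha,\beta:\wt R\to\cR$. By Lemma \ref{lem:bigfree} with $X=\cO$, each of them makes $\cR$ a graded free $\wt R$-module.

For a basis vector $e$ of $M$, let $D_e$ be the derivation of $\Sym\wt U$ that maps $U$ to $e\ot U$ by $u\mapsto e\ot u$ and kills $M\ot U$. It is defined without reference to $\cO$. Since $f\in A$, we get
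\begin{equation}\label{eq:same}
\alpha(D_ef)=\beta(D_ef).
\end{equation}

The elements $g_i$ and $D_eg_i$, for all $i$ and $e$, are linearly independent modulo $\wt R_+^2$. To see this, grade $\wt R$ by the degrees in the summands $e\ot U$. This separates the $g_i$ from the $D_eg_i$, and the different $e$ from each other. For fixed $e$, let $D'_e$ be the derivation that sends $e\ot u$ to $u$ and kills the other summands of $\wt U$. It preserves $\wt R_+^2$ and sends $D_eg_i$ to $\deg(g_i)g_i$. So the claim follows from the independence of the $g_i$ modulo $R_+^2$. By Lemma \ref{lem:bigfree}, all these elements belong to one free generating set of $\wt R$.

The chain rule gives
\begin{equation}\label{eq:chain}
D_{e_{kj}}f=\sum_i(D_{e_{kj}}g_i)\,F_i.
\end{equation}
For fixed $k$, the entries of the square matrix $J_k=(D_{e_{kj}}g_i)_{j,i}$ are distinct free generators. An entry is even exactly when $g_i$ and $g_j$ have the same parity. Modulo the nilpotent ideal generated by its odd entries, $J_k$ is thus block diagonal with two generic blocks, one of which may be empty. So $J_k$ becomes invertible once we invert the product of the determinants of these blocks. Clearing denominators in \eqref{eq:chain}, we find a positive power $\delta_k$ of this product such that every $\delta_kF_i$ lies in the ideal of $\wt R$ generated by the elements $D_ef$. Now apply $\alpha$, use \eqref{eq:same}, and use the image of \eqref{eq:chain} under $\beta$. This gives
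\begin{equation}\label{eq:killed}
\alpha(\delta_k)\,\alpha(F_i)\in\mathfrak b:=(\beta(F_1),\ldots,\beta(F_d))\subseteq\cR\qquad\text{for all }k,i.
\end{equation}

The $\delta_k$ are non-constant homogeneous polynomials in disjoint sets of even free generators. They therefore form a regular sequence in $\wt R$. As $\cR$ is free over $\wt R$ through $\alpha$, the Koszul complex of $\alpha(\delta_1),\ldots,\alpha(\delta_s)$ on $\cR$ is a resolution of $N=\cR/(\alpha(\delta_1),\ldots,\alpha(\delta_s))$.

Let $P=L[g_1,\ldots,g_d]$ act on $\cR$ through $\beta$. Since $\wt R$ is free over $P$, so is $\cR$. The Koszul complex is thus a free resolution of the graded $P$-module $N$, of length $s>d$. By Lemma \ref{lem:AB},
$$\Tor_s^P(N,P/(F_1,\ldots,F_d))=0.$$
This group is the top Koszul homology of $\cR/\mathfrak b$. It consists of the elements of $\cR/\mathfrak b$ that are killed by all the $\alpha(\delta_k)$. By \eqref{eq:killed} we conclude that $\alpha(F_i)\in\mathfrak b$. Setting $M\ot U$ to zero gives one inclusion of ideals in $\Gamma(S\ot\cO\ot\cO)$. Exchanging the two copies of $\cO$ gives the other.
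\end{proof}

Purity enters in the next step.

\begin{lemma}\label{lem:decomposable}
We have $f\in A_+^2$.
\end{lemma}
\begin{proof}
Let $I\subseteq S\ot\cO$ be the ideal generated by the $F_i$. Choose a morphism $\rho:\cO\to\one$ that splits the unit, and put $I_0=(1\ot\rho)(I)$. This is a graded ideal of $S$. By Proposition \ref{prop:descent}, the subobject $I\ot\cO$ of $S\ot\cO\ot\cO$ equals its image under the exchange of the two copies of $\cO$. Applying $1\ot1\ot\rho$ to both, we get
$$I=I_0\ot\cO.$$

Put $Z=I_0/S_+I_0$. The $\cO$-module $Z\ot\cO=I/S_+I$ is generated by the $F_i$. So $Z$ is concentrated in degrees $1,\ldots,m-1$ and has finite length, and there is a surjection of $\cO$-modules $V\ot\cO\to Z\ot\cO$ with $V\in\sVec$. Its tensor powers over $\cO$ are $S_n$-equivariant surjections $V^{\ot n}\ot\cO\to Z^{\ot n}\ot\cO$. A Schur functor that kills $V$ therefore kills $Z$. By purity, $Z$ is a super vector space.

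Lift $Z$ to a graded subobject of $I_0$. Then $Z\subseteq A_+$, and $I_0=SZ$ by induction on the degree. Hence $\Gamma(I_0)=AZ$. Euler's identity $mf=\sum_i\deg(g_i)g_iF_i$ shows that $f$ lies in $I$. Applying $1\ot\rho$ shows that it lies in $I_0$, so $f\in AZ$. Since $Z$ lies in degrees less than $m$, this gives $f\in A_+^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}(2)]
By Lemma \ref{lem:decomposable} the map $A_+/A_+^2\to R_+/R_+^2$ is injective. So every minimal generating set of $A$ extends to one of $R$. Since $R$ is free, $A$ is free. The statement about $\Gamma(\Sym U\ot X)$ follows by applying this to $U\oplus X$, as in the proof of Lemma \ref{lem:bigfree}.
\end{proof}

\section{Counting the generators}\label{sec:cumulants}
Let $W$ be an object of a semisimple $K$-good category $\D$, and put $r_n=\dim\End(W^{\ot n})$. The case $W=0$ is trivial, so assume $W\neq0$. Then $r_n$ is non-decreasing.

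\subsection{Connected invariants}
Let $I$ be a finite set in which each element $i$ is labelled by $W_i=W$ or $W_i=W^*$. We say that $I$ has \emph{type} $(a,b)$ if the two labels occur $a$ and $b$ times. Put $T_I=(\bigotimes_{i\in I}W_i)^f$. For $I\neq\varnothing$ choose a complement $Q_I$ in $T_I$ to the sum of the subobjects $T_J\ot T_{I\setminus J}$ with $\varnothing\neq J\subsetneq I$. Up to isomorphism these objects depend only on the type, and we also write them as $T_{a,b}$ and $Q_{a,b}$. Define
$$h_{a,b}=|\omega(T_{a,b})|,\qquad\kappa_{a,b}=|\omega(Q_{a,b})|,\qquad\kappa_{0,0}=0.$$

\begin{proposition}\label{prop:blocks}
The natural morphism
$$\bigoplus_\pi\bigotimes_{J\in\pi}Q_J\to T_I,$$
where $\pi$ runs over the partitions of the set $I$, is an isomorphism. Moreover $Q_{a,b}^*\cong Q_{b,a}$.
\end{proposition}
\begin{proof}
Take $U=\bigoplus_{i\in I}\Res W_i$ in the pure category $\D^\circ$. The algebra $\Gamma(\Sym U)$ is graded by $\N^I$. By \eqref{eq:gamma}, its component indexed by the indicator function of $J\subseteq I$ is $\omega(T_J)$. Inside this component, $\omega(Q_J)$ is a complement to the decomposable elements. So homogeneous bases of the spaces $\omega(Q_J)$ extend to a multihomogeneous minimal generating set, which is free by Theorem \ref{thm:main3}. The monomials of multidegree $(1,\ldots,1)$ then form a basis of $\omega(T_I)$. This says that our morphism becomes an isomorphism after applying the exact faithful functor $\omega$.

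The last statement follows from $T_{a,b}^*\cong T_{b,a}$ by induction on $a+b$, cancelling the summands with more than one block.
\end{proof}

In particular $\kappa_{a,b}=\kappa_{b,a}$. The exponential formula gives an identity of formal power series
\begin{equation}\label{eq:exp}
H(z,w):=\sum_{a,b}h_{a,b}\frac{z^aw^b}{a!\,b!}=\exp G(z,w),\qquad G(z,w):=\sum_{a,b}\kappa_{a,b}\frac{z^aw^b}{a!\,b!}.
\end{equation}
The coefficients are rational, so we may regard $z$ and $w$ as complex variables.

\subsection{Lower bounds for the growth}
We first record two standard estimates.

\begin{lemma}\label{lem:perm}
Let $Q\in\D^f$ and $d=|\omega(Q)|$. Then $\dim\End(Q^{\ot m})\geq d^{2m}/(m+1)^{d^2}$. If $d\geq m$, then $\dim\End(Q^{\ot m})\geq m!$.
\end{lemma}
\begin{proof}
Put $M=\omega(Q)$. It suffices to bound the dimension of the image of $K[S_m]$ acting on $M^{\ot m}$. If $d\geq m$, the permutations of a tensor product of $m$ distinct homogeneous basis vectors are independent, so the action is faithful. In general, let the irreducible representations in $M^{\ot m}$ have dimensions $f_\lambda$ and multiplicities $u_\lambda$. The image has dimension $\sum f_\lambda^2$. Its commutant has dimension $\sum u_\lambda^2=|\Sym^m(M\ot M^*)|\leq(m+1)^{d^2}$. Now apply the Cauchy--Schwarz inequality to $d^m=\sum f_\lambda u_\lambda$.
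\end{proof}

\begin{proposition}\label{prop:growth}\leavevmode
\begin{enumerate}
\item If infinitely many $\kappa_{a,b}$ are non-zero, then for every $\epsilon>0$ we have $r_n\geq(n!)^{2-\epsilon}$ for all large $n$.
\item If $\limsup_n(r_n/B_{2n})^{1/n}<1$, then $G$ is entire, and on each line $a-b=j$ only finitely many $\kappa_{a,b}$ are non-zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\kappa_{a,b}\neq0$. Put $k=a+b$ and $n=mk$. A set of type $(n,n)$ has at least $(n!)^2/((a!\,b!)^{2m}(2m)!)$ partitions into $m$ blocks of type $(a,b)$ and $m$ further blocks of type $(b,a)$. By Proposition \ref{prop:blocks}, each of them contributes a summand $Q_{a,b}^{\ot m}\ot(Q_{a,b}^*)^{\ot m}$ to $T_{n,n}$. We have $r_n=\dim\Hom(\one,T_{n,n})$. Using $n!\geq(n/e)^n$ and $(2m)!\leq(2m)^{2m}$, we get
\begin{equation}\label{eq:lower}
\frac{\log r_n}{n}\geq2\log n-2-\frac2k\log(a!\,b!)-\frac2k\log(2m)+\frac1n\log\dim\End(Q_{a,b}^{\ot m}).
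\end{equation}
The last term is non-negative.

For (1), fix $(a,b)$ and let $m$ grow. Then $\log r_n\geq(2-2/k)n\log n-O(n)$ for all multiples $n$ of $k$. By monotonicity the same holds for all $n$. Since $k$ can be taken arbitrarily large, (1) follows.

For (2) we use the estimate $n^{-1}\log B_n=\log n-\log\log n-1+o(1)$ from \cite[\S6.2]{dB}. With it, \eqref{eq:lower} becomes
\begin{equation}\label{eq:bell}
\frac1n\log\frac{r_n}{B_{2n}}\geq2\log\frac{\log n}{2}-\frac2k\log(a!\,b!)-\frac2k\log(2m)+\frac1n\log\dim\End(Q_{a,b}^{\ot m})-o(1).
\end{equation}

Suppose that $\kappa_{a,b}\neq0$ for infinitely many $(a,b)$ with $a-b$ fixed. Take $m=\lceil e^k\rceil$, and let $k\to\infty$ along these pairs. Then $\log n\sim k$ and $k^{-1}\log(a!\,b!)=\log(k/2)-1+o(1)$. The right side of \eqref{eq:bell} is at least
$$2\log(k/2)-2(\log(k/2)-1)-2-o(1)=-o(1).$$
This contradicts the assumption on the upper limit.

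Suppose next that $\kappa_{a,b}\geq\lceil e^{2k}\rceil$ for infinitely many $(a,b)$. Take $m=\lceil e^{2k}\rceil$, so that $\log n\sim2k$. We have $k^{-1}\log(a!\,b!)\leq\log k-1+o(1)$. By Lemma \ref{lem:perm}, the endomorphism term in \eqref{eq:bell} is at least $n^{-1}\log m!=2+o(1)$. The right side of \eqref{eq:bell} is now at least
$$2\log k-2(\log k-1)-4+2-o(1)=-o(1),$$
which is again a contradiction. So $\kappa_{a,b}\leq e^{2(a+b)}$ with finitely many exceptions, and $G$ is entire.
\end{proof}

\subsection{Positivity}
Semisimplicity of $\D^\circ$ restricts $G$ further. The last paragraph of the next proof is an easy case of Marcinkiewicz's theorem \cite{Ma}.

\begin{proposition}\label{prop:gauss}
Suppose that $G$ is entire, and that on each line $a-b=j$ only finitely many $\kappa_{a,b}$ are non-zero. Then $\kappa_{a,b}=0$ whenever $a+b\geq3$.
\end{proposition}
\begin{proof}
Write $\Res W^{a,b}=\bigoplus_SM_S^{a,b}\ot S$ as in Subsection \ref{subsec:ss}. Let $v_{a,b}$ be the finitely supported vector $(|M_S^{a,b}|)_S$ in the Hilbert space of square summable families. By \eqref{eq:gamma},
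$$\langle v_{a,b},v_{a',b'}\rangle=|\Gamma(\Res(W^{a,b}\ot(W^{a',b'})^*))|=h_{a+b',\,b+a'}.$$
Since $H=e^G$ is entire and all the entries are non-negative, the series $v(z,w)=\sum v_{a,b}z^aw^b/(a!\,b!)$ converges for all $z,w\in\mathbb C$, and
$$\langle v(z,w),v(z',w')\rangle=H(z+\overline{w'},\,w+\overline{z'}).$$
Put $\gamma(z)=G(z,z)$. We apply the Cauchy--Schwarz inequality first to the unit vectors $v(z,-\bar z)$ and $v(0,0)$, and then to $v(z,z)$ and $v(z',z')$. This gives
\begin{align}
\re G(z,-\bar z)&\leq0,\label{eq:cs1}\\
2\re\gamma(z+\overline{z'})&\leq\gamma(2\re z)+\gamma(2\re z').\label{eq:cs2}
\end{align}

We first treat the terms with $a+b$ even. Since $\kappa_{a,b}=\kappa_{b,a}$, for $z=xe^{i\theta}$ with $x>0$ we have
$$\re G(z,-\bar z)=\sum_{j\text{ even}}\varphi_j(x)e^{ij\theta},\qquad\varphi_j(x)=\sum_{a-b=j}(-1)^b\kappa_{a,b}\frac{x^{a+b}}{a!\,b!}.$$
By assumption each $\varphi_j$ is a polynomial. By \eqref{eq:cs1} the function on the left has constant sign, so its Fourier coefficients satisfy $|\varphi_j(x)|\leq|\varphi_0(x)|$. The degrees of the $\varphi_j$ are therefore bounded independently of $j$. The terms of $\varphi_j$ involve distinct powers of $x$, so only finitely many $\kappa_{a,b}$ with $a+b$ even are non-zero.

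Write $\gamma=\gamma_0+\gamma_1$ as the sum of an even and an odd function. We have shown that $\gamma_0$ is a polynomial. By \eqref{eq:cs2}, $\gamma$ is convex on the real line, so $\gamma(-x)\geq-\gamma'(0)x$. In other words, $\gamma_1(x)\leq\gamma_0(x)+\gamma'(0)x$. As $\gamma_1$ has non-negative coefficients, it is a polynomial as well.

Suppose that $\gamma$ has degree $k\geq3$. Taking $z'=\bar z$ in \eqref{eq:cs2} shows that $\re\gamma(z)\leq\gamma(\re z)$ for all $z$. Put $z=xe^{2\pi i/k}$ and let $x\to\infty$. Since the leading coefficient of $\gamma$ is positive, we get $1\leq\cos^k(2\pi/k)$, which is false. So $\gamma$ has degree at most two. The $\kappa_{a,b}$ are non-negative, and the proposition follows.
\end{proof}

\section{Classical categories and a proof of Theorems \ref{thm:main1} and \ref{thm:main2}}\label{sec:classical}
We keep the notation of the previous section. We also assume that $W$ generates $\D$, meaning that every object is a summand of a direct sum of objects $W^{a,b}$. This holds for $\cC_\chi$, and in general it can be arranged by passing to a full subcategory.

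\begin{proposition}\label{prop:classical}
If $\kappa_{a,b}=0$ for $a+b\geq3$, then $\D^\circ$ is equivalent to a classical category, in which $\Res W$ is linear.
\end{proposition}
\begin{proof}
Consider the simple summands of $\Res(W\oplus W^*)$ that are not in $\sVec$, up to tensoring with $\Pi$. By Subsection \ref{subsec:ss}, we can choose representatives consisting of dual pairs $X_i,X_i^*$ and self-dual objects $Y_j$. The non-degenerate form on $Y_j$ is unique up to a scalar, so it is symmetric or skew-symmetric. After replacing $Y_j$ by $\Pi\ot Y_j$ if necessary, it is symmetric. Then $\Res W$ has the form \eqref{eq:linear}. Put $t_i=\dim X_i$ and $s_j=\dim Y_j$. The universal properties in Subsection \ref{subsec:deligne} give a symmetric monoidal functor
$$\Psi:\cP=\sVec\boxtimes\Rep(\GL_{t_1})\boxtimes\cdots\boxtimes\Rep(\GL_{t_k})\boxtimes\Rep(\Or_{s_1})\boxtimes\cdots\boxtimes\Rep(\Or_{s_l})\to\D^\circ.$$

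We show that $\Psi$ is full. By duality it suffices to show that $\Gamma(Z_1\ot\cdots\ot Z_n)$ is spanned by matchings, whenever each $Z_u$ is one of our representatives. By Proposition \ref{prop:blocks} and \eqref{eq:gamma}, the space $\Gamma(\Res W^{a,b})$ is spanned by products of invariants that each involve one or two tensor factors. Up to $\Pi$, each $Z_u$ is a summand of $\Res W$ or of $\Res W^*$. Projecting in each tensor factor, we get the same statement for $\Gamma(Z_1\ot\cdots\ot Z_n)$. Now $\Gamma(Z_u)=0$, and $\Gamma(Z_u\ot Z_v)$ is either zero or spanned by a coevaluation. So $\Psi$ is full.

Suppose that some $t_i$ is an integer. Then there is a super vector space of dimension $t_i$, and hence a symmetric monoidal functor $\Rep(\GL_{t_i})\to\sVec$. Some non-zero central idempotent $\eta\in K[S_n]$ kills the $n$-th tensor power of this space. Therefore $\Tr(\eta g)=0$ for every endomorphism $g$ of the $n$-th tensor power of the generator. As $\Psi$ is full, the same holds for every $g\in\End_{\D^\circ}(X_i^{\ot n})$. So $\eta$ acts by zero on $X_i^{\ot n}$, and $X_i$ is Schur-finite. This contradicts purity. The same argument applies to $s_j$, since every integer is the dimension of an orthosymplectic super vector space.

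Thus $\cP$ is classical, and in particular semisimple. Its trace pairings are non-degenerate, so $\Psi$ is faithful. The essential image of $\Psi$ is closed under sums, summands, tensor products and duals, and it contains $\Pi$ and $\Res W$. Hence $\Psi$ is an equivalence.
\end{proof}

In the situation of the proposition put $c=\kappa_{1,1}+\kappa_{2,0}$. Computing the invariants of $\Res W^{1,1}$ and $\Res W^{2,0}$ from \eqref{eq:linear}, we find
\begin{equation}\label{eq:c}
c=\sum_{i=1}^k(|M_i|+|M_i'|)^2+2\sum_{j=1}^l|N_j|^2.
\end{equation}
Every term is positive. So $k+l\leq c$, and $c=0$ exactly when $\D^\circ=\sVec$.

\begin{lemma}\label{lem:limit}
If $\kappa_{a,b}=0$ for $a+b\geq3$ and $c>0$, then $(r_n/n!)^{1/n}\to c$.
\end{lemma}
\begin{proof}
By \eqref{eq:exp}, for every $x>0$ we have
$$r_n\leq h_{n,n}\leq(n!)^2x^{-2n}H(x,x)=(n!)^2x^{-2n}\exp(2\kappa_{1,0}x+cx^2).$$
Taking $x=\sqrt{n/c}$ gives $r_n\leq n!\,c^ne^{o(n)}$.

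For the lower bound put $V=W\oplus W^*$. The object $V^{\ot n}$ is a direct sum of $2^n$ objects $W^{a,b}$ with $a+b=n$. Each of these has an endomorphism algebra of dimension $r_n$. By semisimplicity and the Cauchy--Schwarz inequality, the hom-space between any two of them has dimension at most $r_n$. Hence
$$\dim\Hom(\one,V^{\ot2n})=\dim\End(V^{\ot n})\leq4^nr_n.$$
The object $Q=Q_{2,0}\oplus Q_{1,1}^{\oplus2}\oplus Q_{0,2}$ is self-dual, and $|\omega(Q)|=2c$. Summing Proposition \ref{prop:blocks} over all labellings shows that $V^{\ot2n}$ contains a direct sum of copies of $Q^{\ot n}$, one for each perfect matching of $2n$ points. For $n=2m$, Lemma \ref{lem:perm} then gives
$$4^nr_n\geq(2n-1)!!\,\dim\End(Q^{\ot m})\geq\frac{2^nn!}{2n+1}\cdot\frac{(2c)^n}{(m+1)^{4c^2}}.$$
So $r_n\geq n!\,c^ne^{-o(n)}$ for even $n$, and by monotonicity for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
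Assume (1). By (M1) we may take $\D=\cC_\chi$. Propositions \ref{prop:growth}(2) and \ref{prop:gauss} show that $\kappa_{a,b}=0$ for $a+b\geq3$. By Proposition \ref{prop:classical}, the functor $\Res$ is as required in (4). The implication $(4)\Rightarrow(3)$ is immediate.

Assume (3), and let $A$ be the linear object. Classical categories are $K$-good, so $\chi$ is good. The pairing on $Con^{n,n}$ factors through $\End(A^{\ot n})$. If $A$ has $N$ simple summands, then $A^{n,n}$ is a direct sum of $N^{2n}$ objects. Up to $\Pi$, each of these is a tensor product of at most $2n$ generators and duals of generators. Counting matchings gives $r_n\leq N^{2n}(2n-1)!!\leq(2N^2)^nn!$, which is (2). Finally, (2) implies (1) because $(n!/B_{2n})^{1/n}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The three growth conditions exclude each other. Take $\D=\cC_\chi$, and suppose first that only finitely many $\kappa_{a,b}$ are non-zero. Then Propositions \ref{prop:gauss} and \ref{prop:classical} apply. If $c=0$, then $\D^\circ=\sVec$ and $r_n\leq|M_0|^{2n}$, so we are in case (1). If $c>0$, we are in case (2) by Lemma \ref{lem:limit} and \eqref{eq:c}.

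Suppose now that infinitely many $\kappa_{a,b}$ are non-zero. Proposition \ref{prop:growth}(1) gives the first bound in case (3). If the second failed, Propositions \ref{prop:growth}(2) and \ref{prop:gauss} would force $\kappa_{a,b}=0$ for $a+b\geq3$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}
The structures in the first two subsections come from \cite{De07} and \cite[\S8]{Meir}. We use them to show that the theorems are sharp.

\subsection{A single endomorphism}
Let $W=X_1\oplus\cdots\oplus X_c$ in $\Rep(\GL_{t_1})\boxtimes\cdots\boxtimes\Rep(\GL_{t_c})$, with $t_i\notin\Z$. Let $T$ act on the summands by distinct scalars. The projections are polynomials in $T$, so all endomorphisms of $W^{\ot n}$ come from diagrams, and $r_n=c^nn!$. Thus every positive integer occurs in Theorem \ref{thm:main2}(2).

Goodness cannot be omitted from conditions (1) and (2) of Theorem \ref{thm:main1}. In the spirit of \cite[\S5.8]{De07}, define $\chi$ by $\chi(\Tr T)=1$ and $\chi(\Tr T^j)=0$ for $j\neq1$. Then $T^2$ is $\chi$-negligible, so $r_n\leq2^nn!$. But $\chi$ violates (M3).

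\subsection{Separable commutative algebras and the categories $\Rep(S_t)$}
For $t\notin\N$, the separable commutative algebra of dimension $t$ gives $\cC_\chi=\Rep(S_t)$ and $r_n=B_{2n}$. This character is good, and it does not satisfy Theorem \ref{thm:main1}(2). So the strict inequality in Theorem \ref{thm:main1}(1) cannot be relaxed. Since $B_{2n}=(n!)^{2-o(1)}$, both bounds in Theorem \ref{thm:main2}(3) are attained.

\subsection{Matrix algebras}
Let $X$ be the generator of $\Rep(\GL_t)$, with $t\notin\Z$. Consider $X\ot X^*$ with its multiplication, unit, trace, and the copairing of the trace form. The space $\Hom((X\ot X^*)^{\ot2n},\one)$ has a basis of $(2n)!$ products of traces, and all of them come from diagrams. So $r_n=(2n)!$. This structure lies in a classical category, which shows that linearity is needed in Theorem \ref{thm:main1}(3).

\subsection{A finite group}
Let $U$ be the sum of two copies of the sign representation in $\Rep(\Z/2)\boxtimes\sVec$. Then $\Gamma(\Sym U)=K[x^2,xy,y^2]$ is not free. So Theorem \ref{thm:main3}(2) fails without purity. For $f=x^2$, the object $Z$ in the proof of Lemma \ref{lem:decomposable} is the sign representation.

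\end{document}
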